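\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of scattering for Vlasov-type equations\\ on the torus with Gevrey data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D. Benedetto, E. Caglioti, A. Gagnebin, M. Iacobelli and S. Rossi solved the final data problem on $\bt^d$ for Vlasov-type equations, for electrons as well as ions, when the asymptotic state is a small Gevrey-$\frac1\gamma$ perturbation of a Penrose-stable equilibrium and $\gamma>\frac13$. We give a short and self-contained proof of their theorem. The electric potential is found by a contraction argument, in a norm which takes the supremum in time before the sum over frequencies. In this norm the plasma echoes are controlled by one elementary inequality, and the nonlinear Poisson equation needs no separate theory. The proof also allows Gevrey equilibria, and gives uniqueness among solutions which are not assumed to be small.
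\end{abstract}

\section{Introduction}

This paper concerns collisionless plasmas in a periodic box whose state at $t=+\infty$ is prescribed. The distribution $f(t,x,v)$ of the particles, with $x\in\bt^d=\br^d/(2\pi\bz)^d$, $v\in\br^d$ and $d\ge1$, obeys
\begin{equation}\label{VP}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\\
E=-\nabla U,\qquad -\Delta U+\beta U+h(U)=\int_{\br^d}f\,dv-1,
\end{cases}
\end{equation}
where $\beta\ge0$ and $h$ is real analytic with $h(0)=h'(0)=0$. Three models have this form: the Vlasov-Poisson system (VP), with $\beta=0$ and $h=0$; its screened version, with $\beta=1$ and $h=0$; and the system for ions with massless electrons (VPME), with $\beta=1$ and $h(U)=e^U-1-U$.

\medskip

The decay of $E$ near a stable homogeneous equilibrium was found at the linear level by L. Landau \cite{Landau} and O. Penrose \cite{Penrose}. For the nonlinear Cauchy problem it was proved by C. Mouhot and C. Villani \cite{MV}, who also predicted the Gevrey threshold $\gamma=\frac13$ from the timing of the plasma echoes. J. Bedrossian, N. Masmoudi and C. Mouhot \cite{BMM} reached the range $\gamma>\frac13$. Their argument was shortened by E. Grenier, T. Nguyen and I. Rodnianski \cite{GNR}, and the result was extended to (VPME) by A. Gagnebin and M. Iacobelli \cite{GI}. In \cite{B_lean}, J. Bedrossian singles out the version given in his notes \cite{B_notes} as the simplest known proof.

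Solutions with a prescribed asymptotic state were first built by E. Caglioti and C. Maffei \cite{CM}, in dimension one and analytic regularity; see also \cite{HV,G}. For Gevrey data in any dimension we know of two proofs. D. Benedetto, E. Caglioti, A. Gagnebin, M. Iacobelli and S. Rossi \cite{BCGIR} treat \eqref{VP} with $\gamma>\frac13$ by adapting \cite{B_notes}. A. D. Ionescu, B. Pausader, X. Wang and K. Widmayer \cite{IPWW} treat (VP) at the endpoint $\gamma=\frac13$, through a coupled bootstrap for the distribution function and the density and a limit of solutions on finite time intervals. Our purpose is to give a simpler proof of the theorem of \cite{BCGIR}. We do not consider the endpoint.

\medskip

Writing $f=\mu(v)+r$, where $\mu$ has unit mass, we obtain
\begin{equation}\label{eq_r}
\begin{cases}
\partial_tr+v\cdot\nabla_xr+E\cdot\nabla_v(\mu+r)=0,\\
E=-\nabla U,\qquad -\Delta U+\beta U+h(U)=\int_{\br^d}r\,dv.
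\end{cases}
\end{equation}
Given $g_\infty$, we look for a solution whose profile $g_t(x,v):=r(t,x+vt,v)$ tends to $g_\infty$ as $t\to+\infty$. When $\beta=0$ we take $U$ of mean zero and impose the Poisson equation on the non-zero Fourier modes, so that $(\beta-\Delta)^{-1}$ is understood to annihilate constants. For (VP) this changes nothing. The case $\beta=0$, $h\not\equiv0$ without this convention is settled in Remark \ref{rem_beta}.

\subsection{Notation}

The torus carries its normalised measure, and
\[
\widehat U(t,k)=\int_{\bt^d}U(t,x)e^{-ik\cdot x}\,dx,\qquad
\widehat f(k,\eta)=\int_{\bt^d\times\br^d}f(x,v)e^{-ik\cdot x-i\eta\cdot v}\,dx\,dv.
\]
For $\xi=(k,\eta)$ we set $\jp\xi=\jp{k,\eta}=(1+|k|^2+|\eta|^2)^{1/2}$, and $W(\nabla)$ is the Fourier multiplier with symbol $W(\xi)$. We fix $\gamma\in(\frac13,1]$, an integer $M>\frac d2$, and radii $0<\bar\lambda<\lambda_0<\lambda_1<\lambda$. For $t\in[0,+\infty]$ let
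\[
\lambda(t):=\lambda_1-(\lambda_1-\lambda_0)(1+t)^{\frac13-\gamma},\qquad
A^n_t(\xi):=\jp\xi^ne^{\lambda(t)\jp\xi^\gamma}.
\]
The index $n$ is always at least $d+5$. Distribution functions are measured by
\[
\norm f_{\G^z}^2:=\sum_{|j|\le M}\norm{e^{z\jp\nabla^\gamma}(v^jf)}_{L^2}^2,\qquad
\norm f_{n,t}^2:=\sum_{|j|\le M}\norm{A^n_t(\nabla)(v^jf)}_{L^2}^2.
\]
Potentials belong to the Banach space $X^n$ of real continuous functions on $[T,+\infty)\times\bt^d$ with
\begin{equation}\label{normX}
\norm U_{X^n}^2:=\sum_{k\in\bz^d}\ \sup_{t\ge T}\Big(\jp t^3\jp k\,A^n_t(k,kt)\,|\widehat U(t,k)|\Big)^2<\infty.
\end{equation}
The reader may take $T=0$ until the proof of uniqueness. The constants implicit in $\lesssim$ may depend on $n$, $\mu$, $\beta$, $h$ and the parameters fixed above, but not on $T\ge0$.

We record four elementary facts. First,
\begin{equation}\label{lambdadot}
\dot\lambda(t)\gtrsim\jp t^{-\frac23-\gamma}\ge\jp t^{-2}.
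\end{equation}
Second, since $\jp\xi\le\jp\zeta+\jp{\xi-\zeta}$ and $y\mapsto y^\gamma$ is subadditive,
\begin{equation}\label{product}
A^n_t(\xi)\lesssim A^n_t(\zeta)\,A^n_t(\xi-\zeta)\big(\jp\zeta^{-n}+\jp{\xi-\zeta}^{-n}\big).
\end{equation}
Third, for $p>\frac d2$ the inequalities of Young and Cauchy-Schwarz give
\begin{equation}\label{young}
\Big\|\sum_{\ell}\big(\jp\ell^{-p}+\jp{k-\ell}^{-p}\big)|u_\ell|\,|w_{k-\ell}|\Big\|_{\ell^2_k}\lesssim\norm u_{\ell^2}\norm w_{\ell^2}.
\end{equation}
By Minkowski's inequality in $\eta$, the same bound holds in $L^2_{k,\eta}$ with $w(k-\ell,\eta-\ell t)$ in place of $w_{k-\ell}$. Finally, $\log A^n_t$ is Lipschitz uniformly in $t$, so the embedding $H^M\subset L^\infty$ on unit balls of $\br^d_\eta$ yields
\begin{equation}\label{embedding}
\sum_k\sup_\eta\big|A^n_t(k,\eta)\widehat f(k,\eta)\big|^2\lesssim\norm f_{n,t}^2.
\end{equation}

\subsection{Main result}

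The real function $\mu$ is subject to the following hypotheses.
\begin{itemize}
\item[(H1)] $\sup_\eta e^{\lambda\jp\eta^\gamma}|\partial^j_\eta\widehat\mu(\eta)|<\infty$ for all $|j|\le M$.
\item[(H2)] (Penrose condition.) There is $\kappa_0>0$ such that, for all $k\in\bz^d\setminus\{0\}$ and $\Re\tau\ge0$,
\[
\Big|1+\frac{|k|^2}{\beta+|k|^2}\int_0^{+\infty}s\,\widehat\mu(ks)e^{-\tau s}\,ds\Big|\ge\kappa_0.
\]
\item[(H3)] $\int_{\br^d}\mu\,dv=1$.
\end{itemize}

\begin{thm}\label{main}
Let $\gamma\in(\frac13,1]$ and $0<\bar\lambda<\lambda$, and assume (H1)--(H3). There exist $\varepsilon_0,c,C>0$ with the following property. If $g_\infty$ is real, has mean zero, and $\varepsilon:=\norm{g_\infty}_{\G^\lambda}\le\varepsilon_0$, then \eqref{eq_r} has a solution on $[0,+\infty)$, with profile $g\in C([0,+\infty);\G^{\bar\lambda})$, such that
\begin{equation}\label{decay}
\norm{e^{\bar\lambda\jp{\nabla_x,t\nabla_x}^\gamma}E(t)}_{L^2}\le C\varepsilon e^{-c\jp t^\gamma},
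\qquad\lim_{t\to+\infty}\norm{g_t-g_\infty}_{\G^{\bar\lambda}}=0.
\end{equation}
It is the only classical solution which satisfies, for some $\nu>0$,
\begin{equation}\label{class}
\sup_{t\ge0}\norm{e^{\nu\jp{\nabla_x,t\nabla_x}^\gamma}E(t)}_{L^2}<\infty,\qquad
\lim_{t\to+\infty}\big(\norm{g_t-g_\infty}_{L^\infty}+\norm{U(t)}_{L^\infty}\big)=0.
\end{equation}
\end{thm}

\noindent\textbf{Remarks and comparison with earlier proofs.}

\begin{rem}
This contains Theorem 1.1 of \cite{BCGIR} (in the numbering of the arXiv version), where $M$ likewise counts derivatives in $\eta$. There, (H1) is assumed with the larger weight $e^{\lambda\jp\eta}$, and the small quantity is $\norm{\jp v^MW(\nabla)g_\infty}_{L^2}$, with $W=\jp\xi^{\sigma+b}e^{\lambda\jp\xi^\gamma}$, $\sigma>d+10$ and $b>10$. This quantity controls $\norm{g_\infty}_{\G^\lambda}$, by the Leibniz rule and the bound $|\partial_\eta^jW^{-1}|\lesssim W^{-1}$. The decay estimate of \cite{BCGIR} has an extra factor $\jp{\nabla_x,t\nabla_x}^\sigma$, which is recovered from \eqref{decay} by slightly increasing $\bar\lambda$.
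\end{rem}

In terms of the profile, the first line of \eqref{eq_r} reads
\begin{equation}\label{eq_g}
\partial_tg=L_U(\mu+g),\qquad L_U:=\nabla U(t,x+vt)\cdot(\nabla_v-t\nabla_x).
\end{equation}
The $k$-th Fourier coefficient of $\int r\,dv$ is $\widehat g_t(k,kt)$, and
\begin{equation}\label{L_hat}
\widehat{L_Uf}(k,\eta)=-\sum_{\ell\ne0}\ell\cdot(\eta-kt)\,\widehat U(t,\ell)\,\widehat f(k-\ell,\eta-\ell t).
\end{equation}
For a given $U$, equation \eqref{eq_g} is linear, so we regard $U$ as the only unknown.

Much of the framework is inherited. A fixed point for the field is already the method of \cite{CM}. Energy estimates with a moving Gevrey radius come from \cite{LO,BMM}, and \cite{BMM} uses the variation of the radius against the echoes. Pointwise bounds on the Fourier coefficients of the density are used in \cite{GNR,IPWW}. The backward Volterra equation, weights that increase in time, and the estimate of differences in a weaker norm appear in both \cite{BCGIR} and \cite{IPWW}. Paley-Wiener arguments are classical for Volterra equations; see \cite{FHR} for a kinetic example. The simplifications are the following.
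\begin{itemize}
\item In \eqref{normX} the supremum in time is inside the sum. The echo term then becomes a convolution in $k$, and the two Schur-type kernel estimates of \cite{BCGIR} are not needed. The same choice makes $X^n$ an algebra, so $h(U)$ is one more quadratic term and the nonlinear Poisson equation is never solved by itself.
\item The analysis of the resonances is replaced by Lemma \ref{lem_echo}, whose proof takes a few lines in every dimension.
\item Only the integrability of the resolvent kernel is used. We need no contour deformation and no pointwise decay estimate for it.
\item The energy estimate rests on one inequality valid at all frequencies, Lemma \ref{lem_comm}, instead of a decomposition into high and low frequencies.
\end{itemize}

In Section \ref{sec_U} we derive the equation for $U$ and bound each of its terms. Section \ref{sec_g} deals with the transport equation \eqref{eq_g}, and Section \ref{sec_fix} contains the contraction argument and the proof of uniqueness.

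\section{A priori estimates on the potential \texorpdfstring{$U$}{U}}\label{sec_U}

Define $\rho_\infty$ by $\widehat\rho_\infty(t,k):=\widehat g_\infty(k,kt)$. For $k\ne0$ let
\begin{align*}
\widehat{\K U}(t,k)&:=\int_0^{+\infty}K_k(s)\,\widehat U(t+s,k)\,ds,\qquad K_k(s):=\frac{|k|^2}{\beta+|k|^2}\,s\,\widehat\mu(-ks),\\
\widehat{Q(U,g)}(t,k)&:=\sum_{\ell\ne0}\int_t^{+\infty}\frac{(s-t)\,k\cdot\ell}{\beta+|k|^2}\,\widehat U(s,\ell)\,\widehat g_s(k-\ell,kt-\ell s)\,ds,
\end{align*}
and let both expressions be zero for $k=0$.

\begin{lem}\label{lem_eq}
Let $U\in X^n$, and let $g$ solve \eqref{eq_g} with $\sup_t\norm{g_t}_{n,t}<\infty$ and $g_t\to g_\infty$ in $L^1$. Then the Poisson equation in \eqref{eq_r} is equivalent to
\begin{equation}\label{eq_U}
(I+\K)U=(\beta-\Delta)^{-1}\big(\rho_\infty-h(U)\big)-Q(U,g).
\end{equation}
\end{lem}

\begin{proof}
We integrate \eqref{eq_g} over $[t,+\infty)$, use \eqref{L_hat}, and set $\eta=kt$. Since $\mu$ does not depend on $x$, it contributes only to the term $\ell=k$, and we find
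\[
\widehat g_t(k,kt)=\widehat g_\infty(k,kt)-(\beta+|k|^2)\big(\widehat{\K U}+\widehat{Q(U,g)}\big)(t,k).
\]
The Poisson equation says that the left-hand side equals $(\beta+|k|^2)\widehat U(t,k)+\widehat{h(U)}(t,k)$.
\end{proof}

\subsection{Inversion of the linear term}

We use the Paley-Wiener theorem \cite[Theorem 19.2]{Rudin}: up to a constant factor, the Laplace transform is an isometry of $L^2(0,+\infty)$ onto the Hardy space $\mathcal H^2$ of holomorphic functions $F$ on $\{\Re\tau>0\}$ with $\sup_{x>0}\norm{F(x+i\,\cdot)}_{L^2(\br)}<\infty$.

\begin{lem}\label{lem_lin}
The operator $I+\K$ is invertible on $X^n$, and $\norm{(I+\K)^{-1}S}_{X^n}\lesssim\norm S_{X^n}$.
\end{lem}

\begin{proof}
By (H1), $\norm{\jp sK_k}_{L^2(0,+\infty)}\lesssim1$ uniformly in $k\ne0$. Hence the Laplace transform $F_k$ of $K_k$ and its derivative $F_k'$ are bounded in $\mathcal H^2$. By (H2) applied to $-k$, we have $|1+F_k|\ge\kappa_0$. Thus $F_k/(1+F_k)$ and its derivative $F_k'/(1+F_k)^2$ are also bounded in $\mathcal H^2$. They are the Laplace transforms of a function $\Gamma_k$ and of $-s\Gamma_k$, where
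\[
\Gamma_k+K_k*\Gamma_k=K_k,\qquad\norm{\Gamma_k}_{L^1}\lesssim\norm{\jp s\Gamma_k}_{L^2}\lesssim1,\qquad\Gamma_{-k}=\overline{\Gamma_k}.
\]
By the first identity, the inverse of $I+\K$ on the $k$-th mode is $u\mapsto u-\int_0^{+\infty}\Gamma_k(s)u(\cdot+s)\,ds$. This formula involves only later times, and the weight in \eqref{normX} increases with time. So the weighted supremum grows at most by the factor $1+\norm{\Gamma_k}_{L^1}$. The operator $\K$ is bounded for the same reason.
\end{proof}

\subsection{Estimates on the source terms}

\begin{lem}\label{lem_h}
If $g_\infty$ has mean zero, then $\norm{\rho_\infty}_{X^n}\lesssim\norm{g_\infty}_{\G^\lambda}$. If $R$ is small and $\norm U_{X^n},\norm V_{X^n}\le R$, then
$\norm{h(U)-h(V)}_{X^n}\lesssim R\,\norm{U-V}_{X^n}$.
\end{lem}

\begin{proof}
The zero mode of $\rho_\infty$ vanishes, and $\jp t^3\jp k\le\jp{k,kt}^4$ for $k\ne0$. By \eqref{embedding} and $\lambda_1<\lambda$, we get $\norm{\rho_\infty}_{X^n}\lesssim\norm{g_\infty}_{n+4,\infty}\lesssim\norm{g_\infty}_{\G^\lambda}$.

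Next, \eqref{product}, \eqref{young} and $\jp k\le2\jp\ell\jp{k-\ell}$ give $\norm{UV}_{X^n}\le C\norm U_{X^n}\norm V_{X^n}$. Therefore $\norm{U^p-V^p}_{X^n}\le p(CR)^{p-1}\norm{U-V}_{X^n}$, and we sum the Taylor series of $h$, which starts at $p=2$.
\end{proof}

The plasma echoes are contained in the term $Q$.

\begin{prop}\label{prop_Q}
We have $\norm{Q(U,g)}_{X^n}\lesssim\norm U_{X^n}\,\sup_{s\ge T}\norm{g_s}_{n,s}$.
\end{prop}

The proof relies on the next inequality, which is responsible for the exponent $\frac13$.

\begin{lem}\label{lem_echo}
Let $k,\ell\in\bz^d$, $k\ne0$, and $0\le t\le s$. Set $\theta:=\jp t/\jp s$ and $D:=(\lambda(s)-\lambda(t))\jp{k,kt}^\gamma$. Then
\[
(s-t)\,\theta^3e^{-D}\lesssim|k|\,\jp{kt-\ell s}.
\]
\end{lem}

\begin{proof}
We may assume $s\ge1$. If $|k|(s-t)\le s/2$, then $ks$ is a point of the lattice $s\bz^d$ closest to $kt$. Hence $|kt-\ell s|\ge|k|(s-t)\ge s-t$, which suffices. Otherwise $|k|(s-t)\gtrsim\jp s$. By \eqref{lambdadot} and $\jp{k,kt}\ge|k|\jp t$,
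\[
D\gtrsim(s-t)\jp s^{-\frac23-\gamma}|k|^\gamma\jp t^\gamma\ge\theta\,(s-t)\,|k|^{\frac13}\jp s^{-\frac23},
\]
and therefore
\[
e^D\gtrsim D^3\gtrsim\theta^3\,\frac{s-t}{|k|}\left(\frac{|k|(s-t)}{\jp s}\right)^2\gtrsim\theta^3\,\frac{s-t}{|k|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_Q}]
We normalise $\sup_s\norm{g_s}_{n,s}=1$ and set
\[
u_\ell:=\sup_{s\ge T}\jp s^3\jp\ell A^n_s(\ell,\ell s)|\widehat U(s,\ell)|,\qquad
G_s(k):=\sup_\eta A^n_s(k,\eta)|\widehat g_s(k,\eta)|.
\]
Then $\norm u_{\ell^2}=\norm U_{X^n}$, and $\norm{G_s}_{\ell^2}\lesssim1$ by \eqref{embedding}. Let $k\ne0$, $\xi=(k,kt)$ and $\zeta=(\ell,\ell s)$. Using $A^n_t(\xi)=e^{-D}A^n_s(\xi)$, the bound $\jp k|k\cdot\ell|\lesssim(\beta+|k|^2)\jp\ell$, and \eqref{product} at time $s$, we obtain
\begin{equation}\label{Q_point}
\jp t^3\jp kA^n_t(\xi)|\widehat Q(t,k)|\lesssim\sum_{\ell\ne0}\int_t^{+\infty}(s-t)\theta^3e^{-D}\big(\jp\zeta^{-n}+\jp{\xi-\zeta}^{-n}\big)u_\ell\,G_s(k-\ell)\,ds.
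\end{equation}
For the first term we use $s-t\le\jp\zeta$. For the second we use Lemma \ref{lem_echo} and $|k|\le2|\ell|\jp{k-\ell}$. Since $n\ge d+5$, this gives
\begin{align*}
(s-t)\theta^3e^{-D}\jp\zeta^{-n}&\le\jp\zeta^{1-n}\le\jp\ell^{-d-1}\jp s^{-2},\\
(s-t)\theta^3e^{-D}\jp{\xi-\zeta}^{-n}&\lesssim|\ell|\jp{\xi-\zeta}^{2-n}\le\jp{k-\ell}^{-d-1}\,|\ell|\jp{kt-\ell s}^{-2}.
\end{align*}
Now $\int_\br|\ell|\jp{kt-\ell s}^{-2}ds\le\pi$ and $G_s(k-\ell)\lesssim1$. Hence \eqref{Q_point} is bounded by a constant times
\[
\int_T^{+\infty}\sum_\ell\jp\ell^{-d-1}u_\ell\,G_s(k-\ell)\,\frac{ds}{\jp s^2}+\sum_\ell\jp{k-\ell}^{-d-1}u_\ell.
\]
This expression does not depend on $t$, and its norm in $\ell^2_k$ is $\lesssim\norm u_{\ell^2}$ by Young's inequality. The continuity of $Q(U,g)$ follows from dominated convergence.
\end{proof}

\section{A priori estimates on the profile \texorpdfstring{$g$}{g}}\label{sec_g}

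Let $U\in X^n$. We consider the linear problem
\begin{equation}\label{transport}
\partial_tf=L_Uf+S\quad\text{on }[T,+\infty),\qquad\lim_{t\to+\infty}\norm{f_t-f_\infty}_{L^\infty}=0,
\end{equation}
where $S$ is continuous and $\norm{f_\infty}_{n,\infty}+\int_T^{+\infty}\norm{S_s}_{n,s}\,ds<\infty$.

We have $L_U=-b\cdot\nabla_{x,v}$ with $b=(t\nabla U,-\nabla U)(t,x+vt)$. This vector field is divergence free, and $b$ and each of its derivatives in $(x,v)$ are uniformly $O(\jp t^{-2})$. Its flow $\Phi_{s,t}$, from time $t$ to time $s$, therefore extends to $s=+\infty$ and preserves the measure. Moreover $\Phi_{s,t}-\mathrm{id}$ and each of its derivatives are $O(\jp t^{-1})$ for $s\ge t$. So \eqref{transport} has exactly one classical solution,
\begin{equation}\label{char}
f_t=f_\infty\circ\Phi_{\infty,t}-\int_t^{+\infty}S_s\circ\Phi_{s,t}\,ds.
\end{equation}
By this formula, $f_t$ is bounded in every Sobolev space with weight $\jp v^M$. By the equation, $\partial_tf$ is integrable in time with values in each of these spaces. Thus $f_t\to f_\infty$ in all of them, and in particular in $L^1$. It remains to propagate the Gevrey norm.

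\begin{prop}\label{prop_g}
For every function $f$ and $t\ge T$,
\begin{equation}\label{L_bound}
\norm{L_Uf}_{n,t}\lesssim\jp t^{-2}\norm U_{X^n}\norm f_{n+1,t}.
\end{equation}
If $\norm U_{X^n}$ is smaller than a constant independent of $T$, the solution of \eqref{transport} satisfies
\begin{equation}\label{energy}
\norm{f_t}_{n,t}\le\norm{f_\infty}_{n,\infty}+\int_t^{+\infty}\norm{S_s}_{n,s}\,ds.
\end{equation}
\end{prop}

To make all quantities in the energy estimate finite, we truncate the weight. For $N\ge1$ and $y\ge1$ let
\[
\varphi(y):=\min(y,N)^\gamma,\qquad a(y):=y^ne^{\lambda(t)\varphi(y)}.
\]

\begin{lem}\label{lem_comm}
Let $y=\jp{\xi-\zeta}$, $z=\jp\zeta$ and $m=\min(\jp\xi,y)$. Then, uniformly in $N$ and $t$,
\[
m\,\big|a(\jp\xi)-a(y)\big|\lesssim\varphi(m)\,a(y)\,a(z)\,\min(y,z)^{1-n}.
\]
\end{lem}

\begin{proof}
The numbers $\jp\xi$ and $y$ lie in $[m,y+z]$ and differ by at most $z$. On this interval $a'(q)\lesssim a(q)\varphi(q)/q\le a(y+z)\varphi(m)/m$. Hence the left-hand side is $\lesssim z\,\varphi(m)\,a(y+z)$. It is also trivially at most $y\,a(y+z)$, so it is $\lesssim\min(y,z)\,\varphi(m)\,a(y+z)$. Finally $a(y+z)\lesssim a(y)a(z)\min(y,z)^{-n}$, because $\varphi$ is subadditive.
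\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_g}]
Let $\xi=(k,\eta)$, $\zeta=(\ell,\ell t)$ and $w_\ell:=\jp t|\ell|A^n_t(\zeta)|\widehat U(t,\ell)|$, so that $\norm w_{\ell^2}\le\jp t^{-2}\norm U_{X^n}$. The vector $\eta-kt$ does not change when $\xi$ is replaced by $\xi-\zeta$. Hence the symbol in \eqref{L_hat} satisfies
\begin{equation}\label{symbol}
|\ell\cdot(\eta-kt)|\le\jp t\,|\ell|\,\min\big(\jp\xi,\jp{\xi-\zeta}\big).
\end{equation}
The velocity weights are handled by the identity
\[
v^jL_Uf=L_U(v^jf)-P_j,\qquad P_j:=\nabla U(t,x+vt)\cdot\nabla_v(v^j)\,f.
\]
By \eqref{product} and \eqref{young} we have $\norm{A^n_t(\nabla)P_j}_{L^2}\lesssim\norm w_{\ell^2}\norm f_{n,t}$. Using also \eqref{symbol}, we have $\norm{A^n_t(\nabla)L_U(v^jf)}_{L^2}\lesssim\norm w_{\ell^2}\norm f_{n+1,t}$. This proves \eqref{L_bound}.

Now let $f$ solve \eqref{transport}. Put $A:=a(\jp\nabla)$, $f^j:=v^jf_t$, and
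\[
\mathcal E(t)^2:=\sum_{|j|\le M}\norm{Af^j}_{L^2}^2\ \le\ \mathcal D(t)^2:=\sum_{|j|\le M}\norm{\varphi(\jp\nabla)^{\frac12}Af^j}_{L^2}^2.
\]
Since \eqref{product} also holds for the truncated weight, $\norm{AP_j}_{L^2}\lesssim\norm w_{\ell^2}\mathcal E$. The operator $L_U$ is skew-symmetric in $L^2$, so $(AL_Uf^j,Af^j)=([A,L_U]f^j,Af^j)$. We apply \eqref{L_hat}, \eqref{symbol} and Lemma \ref{lem_comm}, together with $\varphi(m)^2\le\varphi(\jp\xi)\varphi(\jp{\xi-\zeta})$. Writing $H(\xi):=(\varphi^{\frac12}a)(\jp\xi)\,|\widehat{f^j}(\xi)|$, we get
\[
|(AL_Uf^j,Af^j)|\lesssim\sum_{k,\ell}\int_{\br^d}\big(\jp\ell^{1-n}+\jp{k-\ell}^{1-n}\big)w_\ell\,H(\xi-\zeta)H(\xi)\,d\eta\lesssim\norm w_{\ell^2}\mathcal D^2,
\]
where the last step uses Cauchy-Schwarz and \eqref{young}. Consequently
\[
\frac12\frac d{dt}\mathcal E^2\ge\big(\dot\lambda(t)-C\jp t^{-2}\norm U_{X^n}\big)\mathcal D^2-\mathcal E\,\norm{S_t}_{n,t},
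\]
with $C$ independent of $N$. By \eqref{lambdadot}, the bracket is non-negative when $\norm U_{X^n}$ is small. Integration over $[t,+\infty)$ then bounds $\mathcal E(t)$ by the right-hand side of \eqref{energy}, and we let $N\to\infty$ by monotone convergence.
\end{proof}

\section{Construction of the solution: proof of Theorem \ref{main}}\label{sec_fix}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $n=d+5$. Let $B_R$ be the closed ball of radius $R$ in $X^{n+1}$, with the distance of $X^n$. It is complete by Fatou's lemma. We take $\varepsilon\le R\le R_0$, where $R_0$ is small and independent of $T$.

\medskip
\noindent\textbf{The contraction.}
For $U\in B_R$, let $g^U$ be the solution of \eqref{transport} with $S=L_U\mu$ and $f_\infty=g_\infty$, so that $g^U$ solves \eqref{eq_g}. If also $V\in B_R$, then $g^U-g^V$ solves \eqref{transport} with $S=L_{U-V}(\mu+g^V)$ and $f_\infty=0$. Since $\norm\mu_{n+2,\infty}<\infty$ by (H1), Proposition \ref{prop_g} with the indices $n+1$ and $n$ gives in turn
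\begin{equation}\label{g_bounds}
\sup_t\norm{g^U_t}_{n+1,t}\lesssim R,\qquad\sup_t\norm{g^U_t-g^V_t}_{n,t}\lesssim\norm{U-V}_{X^n}.
\end{equation}
By Lemma \ref{lem_eq}, the pair $(g^U,U)$ yields a solution of \eqref{eq_r} exactly when $U$ is a fixed point of
\[
\F(U):=(I+\K)^{-1}\Big((\beta-\Delta)^{-1}\big(\rho_\infty-h(U)\big)-Q(U,g^U)\Big).
\]
Note that $Q(U,g^U)-Q(V,g^V)=Q(U-V,g^U)+Q(V,g^U-g^V)$. Lemmas \ref{lem_lin} and \ref{lem_h}, Proposition \ref{prop_Q} and \eqref{g_bounds} thus give a constant $C_0\ge1$ such that
\begin{equation}\label{contraction}
\norm{\F(U)}_{X^{n+1}}\le C_0(\varepsilon+R^2),\qquad\norm{\F(U)-\F(V)}_{X^n}\le C_0R\,\norm{U-V}_{X^n}.
\end{equation}
We reduce $R_0$ so that $4C_0R_0\le1$, and set $\varepsilon_0:=R_0/(4C_0)$. Then $\F$ is a contraction of $B_R$ for every $R\in[4C_0\varepsilon,R_0]$. It has a unique fixed point $U$ in $B_{R_0}$, and the choice $R=4C_0\varepsilon$ shows that
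\begin{equation}\label{fixed}
\norm U_{X^{n+1}}\le2C_0\varepsilon\le R_0/2.
\end{equation}

\medskip
\noindent\textbf{Decay and scattering.}
Take $T=0$ and $g=g^U$. Since $\lambda(t)\ge\lambda_0$ and $\jp{k,kt}\ge\jp t$ for $k\ne0$, the bound \eqref{fixed} gives the estimate on $E$ in \eqref{decay}, with $c=\lambda_0-\bar\lambda$. It also gives $\norm{U(t)}_{L^\infty}\to0$. By \eqref{eq_g}, \eqref{L_bound} and \eqref{g_bounds}, we have $\norm{\partial_tg}_{\G^{\bar\lambda}}\lesssim\varepsilon\jp t^{-2}$. So $g$ is continuous with values in $\G^{\bar\lambda}$, and converges to $g_\infty$ in this space as well as uniformly. This proves \eqref{decay} and \eqref{class}.

\medskip
\noindent\textbf{Uniqueness.}
Fix $\gamma'\in(\frac13,\gamma)$. The hypotheses remain true with $\gamma'$ in place of $\gamma$. After reducing $\varepsilon_0$, we may therefore use the first step with the exponent $\gamma'$, to which $X^{n+1}$ and $R_0$ now refer.

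Let $(r,U)$ be a classical solution satisfying \eqref{class}. Since $\gamma'<\gamma$, whatever the value of $\nu$ there is a constant $C_U$ such that
\begin{equation}\label{tail}
\jp t^3\jp kA^{n+1}_t(k,kt)|\widehat U(t,k)|\le C_U\jp k^{-d}\jp t^{-1}
\end{equation}
for all $k\ne0$. We claim that this also holds for $k=0$, which needs a proof only if $\beta>0$. Formula \eqref{char} involves only $\nabla U$ and requires no smallness. It shows that $g_t$ has mean zero, because $g_\infty$ and $L_U\mu$ do. Integrating the Poisson equation, we get $\beta\widehat U(t,0)=-\int h(U)\,dx$. As $U(t)\to0$, for large $t$ this gives $\norm U_{L^\infty}\lesssim\norm E_{L^\infty}+\norm U_{L^\infty}^2$, and hence $\norm U_{L^\infty}\lesssim\norm E_{L^\infty}$. The claim follows, since $E$ decays faster than any power of $t$.

Let $\omega(T)$ be the $X^{n+1}$ norm of $U$ on $[T,+\infty)$. By \eqref{tail} and dominated convergence, $\omega$ is continuous and tends to $0$ at infinity. If $\omega(T)\le R_0$, then on $[T,+\infty)$ we have $g=g^U$ and $U=\F(U)$, so $\omega(T)\le R_0/2$ by \eqref{fixed}. By continuity, $\omega(0)\le R_0/2$. Thus $U$ is the unique fixed point of $\F$ in $B_{R_0}$ for $T=0$, and $g=g^U$.
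\end{proof}

\begin{rem}\label{rem_beta}
Suppose that $\beta=0$ and $h\not\equiv0$, and that the Poisson equation is imposed on the zero mode too, the mean of $U$ being left free. This adds the constraint $\int h(U(t))\,dx=0$. Let $p$ be the order of vanishing of $h$ at $0$.

If $p$ is even, the constraint forces $U(t)=0$ as soon as $U(t)$ is small. A solution with $U(t)\to0$ then requires $\widehat g_\infty(k,kt)=0$ for large $t$, which is false in general. Some convention such as ours is therefore necessary.

If $p$ is odd, the theorem also holds without the convention. Indeed, $h$ is strictly monotone near $0$. So for each small function $V$ on $\bt^d$ there is a unique small number $\alpha(V)$ with $\int h(V+\alpha(V))\,dx=0$. We have $\alpha(0)=0$ and, by monotonicity, $|\alpha(V)-\alpha(V')|\le\norm{V-V'}_{L^\infty}$. Applying $\alpha$ at each time, we see that $U\mapsto\F(U)+\alpha(\F(U))$ still satisfies \eqref{contraction}, with a larger $C_0$. Its fixed points are the small solutions of the constrained problem. In the proof of uniqueness, the bound $\norm U_{L^\infty}\lesssim\norm E_{L^\infty}$ for large $t$ now holds because the constraint forces $U(t)$ to vanish somewhere. The rest is unchanged.
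\end{rem}

\end{document}
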